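\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\coker}{\operatorname{coker}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\begin{document}
\title{Hasse--Witt matrices of general hypersurface sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compute the Hasse--Witt defect of a general hypersurface section of an arbitrary smooth projective variety in odd characteristic, in degrees $2^sd$ with $s\gg0$. In these degrees, this decides exactly when the invertibility conjecture of Grothendieck and Miller holds. In all degrees, we bound the defect by a power of the logarithm of the degree.
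\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}

Frobenius is expected to act as invertibly as possible on the cohomology of a general member of a large family. This is known for complete intersections in projective space \cite{Ko}, \cite{Il}; see also \cite{Mi}, \cite{AS}. We study hypersurface sections of an arbitrary smooth projective variety.

Let $k$ be an algebraically closed field of characteristic $p>0$, let $X$ be a smooth connected projective $k$-scheme of dimension $n\geq2$, and let $L$ be an ample line bundle on $X$. The \emph{defect} of $Y\in|L^d|$ is the dimension of the largest subspace of
\[
\coker\big(\rH^{n-1}(X,\cO_X)\to\rH^{n-1}(Y,\cO_Y)\big)
\]
on which Frobenius is nilpotent. We write $\df(X,L^d)$ for its value at a general $Y$, which is also its minimum. The \emph{invertibility conjecture}, which goes back to Grothendieck and Miller and was studied by Koblitz \cite{Ko}, predicts that $\df(X,L^d)=0$ for $d\gg0$.

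Our main result expresses the defect in terms of $X$. Let $C$ be the Cartier operator. Let $\Theta_X$ be the space of $\theta\in\rH^0(X,\Omega_X^{n-1})$ such that $\theta,C\theta,C^2\theta,\dots$ are all closed and $C^i\theta=0$ for some $i$. Put
\[
r(X,L)=\dim\ker\big(c_1(L)\cup-\colon\Theta_X\to\rH^1(X,\Omega^n_X)\big).
\]
Thus $r(X,L^d)$ equals $r(X,L)$ if $p\nmid d$, and equals $\dim\Theta_X$ if $p\mid d$.

\begin{thm}\label{thm:main}(Section~\ref{sec:end}) Suppose that $p>2$. Then
\begin{enumerate}
\item $\df(X,L^d)\geq r(X,L^d)$ for all $d\gg0$;
\item for every $d\geq1$, we have $\df(X,L^{2^sd})=r(X,L^d)$ for all $s\gg0$;
\item $\df(X,L^d)=O\big((\log d)^{n-1}\big)$ as $d\to\infty$.
\end{enumerate}
\end{thm}

We make no assumption on the action of Frobenius on the cohomology of $X$. For instance, the following consequence applies to supersingular varieties.

\begin{cor}\label{cor:main} Suppose that $p>2$. A general member of $|L^{2^s}|$ has defect zero for $s\gg0$ if and only if $r(X,L)=0$. This holds if $X$ is a complete intersection, a K3 surface, or an abelian variety on which $L$ defines a separable polarization.
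\end{cor}

\begin{rmk} Example~\ref{ex:abelian} shows that $r(X,L)$ can be positive. So the invertibility conjecture fails for some smooth varieties of every dimension $n\geq2$.
\end{rmk}

We have not proved the exact formula in the remaining degrees, and our method does not apply when $p=2$.

\begin{question} Is $\df(X,L^d)=r(X,L^d)$ for all $d\gg0$, in every positive characteristic?
\end{question}

To prove Theorem~\ref{thm:main}, we use the classical degeneration $h^2-tg$ of a hypersurface of degree $2d$ to a double cover of a hypersurface of degree $d$. The next result shows that the double cover contributes no new defect.

\begin{thm}\label{thm:intro-double}(Theorem~\ref{thm:double}) Suppose that $p>2$. There are integers $e_0,j_0$, depending only on $(X,L)$, with the following property. Let $Z$ be $X$ or a general complete intersection in $X$ of hypersurfaces of degrees $\geq e_0$. For $j\geq j_0$, let $Z'\to Z$ be the double cover defined by a general element of $\rH^0(X,L^{2j})$. Then Frobenius is bijective on the anti-invariant part of $\rH^{\dim Z}(Z',\cO_{Z'})$.
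\end{thm}

Hence the defect does not increase when the degree is doubled. The main difficulty is to identify the value at which it stabilizes. Stability forces a certain rational function of $g$ to be linear. By letting components of the branch divisor collide, we show that this function has a pole unless every Cartier-nilpotent form in the variable cohomology extends to $X$. The non-vanishing statement behind this is Theorem~\ref{thm:nonvanishing}, which is proved together with Theorem~\ref{thm:intro-double} by induction on dimension.

Katz used Hasse--Witt matrices of general hypersurface sections to study the coniveau of vanishing cohomology \cite{Ka}. Koblitz proved the invertibility conjecture for projective space and showed that it can fail for singular $X$. He also showed that it holds asymptotically, in the sense that the defect is $o(d^n)$ \cite{Ko}. As in \cite{Ko} and \cite{Il}, we degenerate to reducible divisors (Lemma~\ref{lemma:filtration}). That technique alone cannot give Theorem~\ref{thm:main}, because each component of a reducible divisor carries its own copy of the non-ordinary cohomology of $X$.

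\subsection{Terminology}\label{sec:terminology}

From now on $p>2$ and $m=(p-1)/2$. We put $S_j=\rH^0(X,L^j)$ and $E_j=\rH^0(X,\omega_X\otimes L^j)$. We fix $e_0\geq1$ such that, for all $i,j\geq e_0$:
\begin{enumerate}
\item $L^j$ is very ample and $\rH^q(X,\omega_X\otimes L^j)=0$ for $q>0$;
\item $S_j$ and $E_j$ generate the jets of order $np$ at every point;
\item $S_iS_j=S_{i+j}$, $S_iE_j=E_{i+j}$, and $C\colon E_{pj}\to E_j$ is surjective.
\end{enumerate}
A degree is \emph{admissible} if it is at least $e_0$, and \emph{small} if it lies in $[e_0,2e_0)$. Every admissible degree is a sum of small ones.

We omit extensions of scalars from the notation. Sections are \emph{generic} over a field $K$ if all their coordinates are algebraically independent over $K$. For a module $W$ over a $k$-algebra $R$, we write $W^{(p)}$ for its Frobenius pullback. We regard $C$ as an $R$-linear map $E_{pj}\to E_j^{(p)}$. Then $C(s^pA)=sC(A)$, where $s$ acts on the target through its Frobenius pullback. Derivations of $R$ act on $E_j^{(p)}$ and commute with this action of $s$. Over a perfect field we also view $C$ as a $p^{-1}$-linear map, as usual.

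\section{Twisted Cartier operators}

In this section, we introduce the operators used throughout the paper and describe their behavior under degeneration. We fix a field $K\supset k$.

\subsection{Complete intersections}

Let $Z\subset X_K$ be a possibly empty complete intersection, defined by $c\geq0$ sections $f_i$ of admissible degrees $d_i$. For admissible $j$, the Koszul complex gives
\[
W_Z(j):=\rH^0(Z,\omega_Z\otimes L^j)=E_q\Big/\sum_i f_iE_{q-d_i},\qquad q=j+\sum_i d_i,
\]
and shows that the higher cohomology vanishes. In particular, these spaces form a vector bundle as the $f_i$ vary. The Cartier operator of $Z$ is $C_Z(A)=C((f_1\cdots f_c)^{p-1}A)$. At a smooth geometric point $y\in Z$, a local function $s$ satisfies $C_Z(sA)(y)=0$ for all $A$ if and only if $s\in\fm_y^{[p]}$.

For $g\in S_{2j}$, we define
\[
T_{Z,g}\colon W_Z(j)\to W_Z(j)^{(p)},\qquad A\mapsto C_Z(g^mA).
\]
This is Serre dual to Frobenius on the anti-invariant part $\rH^{\dim Z}(Z,L^{-j})$ of the cohomology of the double cover $y^2=g$. We write $Z\cap u$ for the zero scheme of a section $u$ on $Z$.

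\begin{lemma}\label{lemma:filtration} Let $u,v$ be sections of admissible degrees, and suppose that the intersections below are proper.
\begin{enumerate}
\item $T_{Z,gu^2}$ induces $T_{Z,g}$ on the subspace $uW_Z(j)$, and $T_{Z\cap u,g}$ on the quotient $W_{Z\cap u}(j)$.
\item $T_{Z\cap uv,g}$ is an iterated extension of $T_{Z\cap u,g}$, $T_{Z\cap v,g}$, and $T_{Z\cap u\cap v,g}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from the formula $T_{Z,gu^2}=C_Z(g^mu^{p-1}\,\cdot\,)$. For the second, the exact sequence
\[
0\to W_{Z\cap u}(j)\xrightarrow{v}W_{Z\cap uv}(j)\to W_{Z\cap v}(j+\deg u)\to0
\]
intertwines $T_{Z\cap u,g}$, $T_{Z\cap uv,g}$, and $T_{Z\cap v,gu^2}$. Now apply (1).
\end{proof}

\subsection{Double poles}

Let $\delta\in S_{2j}$ and $\varphi\in S_e$, with $j$ and $e$ admissible. We define
\[
T'_{\delta,\varphi}\colon W_Z(j+2e)\to W_Z(j+e)^{(p)},\qquad A\mapsto C_Z(\delta^m\varphi^{p-2}A).
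\]
Thus $T'_{\delta,\varphi}(\varphi A)=T_{Z,\delta\varphi^2}(A)$. In the next lemma we also allow $Z=X$, $j=0$, $\delta=1$.

\begin{lemma}\label{lemma:derivative} Let $Z$ and $\delta$ be defined over $K$, and let $\varphi$ be generic over $K$. Let $\Gamma$ be a $K(\varphi)$-vector space of linear forms on $W_Z(j+e)^{(p)}$ which kill the image of $T'_{\delta,\varphi}$.
\begin{enumerate}
\item For $\gamma\in\Gamma$ and a $K$-derivation $\partial$ of $K(\varphi)$, the form $\partial\gamma$ kills the image of $T_{Z,\delta\varphi^2}$.
\item If $\Gamma$ is stable under all such $\partial$, then $\Gamma$ kills $C_Z(\delta^mW_Z(j+pe))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\gamma C_Z(\delta^m\varphi^iA)=0$ for all $A$ of the appropriate degree, where $1\leq i\leq p-1$. Differentiating in the direction $w\in S_e$ gives
\[
(\partial_w\gamma)C_Z(\delta^m\varphi^iA)=-i\,\gamma C_Z(\delta^m\varphi^{i-1}wA).
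\]
The case $i=p-1$ proves (1). The products $wA$ span the space of sections of their degree, so (2) follows by descending induction on $i$.
\end{proof}

\subsection{Colliding divisors}\label{sec:collision}

Let $Z,\delta,\varphi$ be defined over $K$, with $\varphi$ a non-zero-divisor on $Z$. Put $D=Z\cap\varphi$ and $V=W_Z(j+2e)$. Let $\pi$ denote the quotient map $V\to W_D(j+e)$, and also its Frobenius pullback. For $b\in S_{2e}$, we put
\[
u=\varphi^2-tb\in S_{2e}[[t]].
\]
We call a scalar or a linear form \emph{integral} if it is defined over $K[[t]]$. Let $\mathcal M$ be the lattice of linear forms on $V^{(p)}((t))$ of the shape
\[
\mu=\mu_1+t^{-m}\mu_2\pi,
\]
where $\mu_1$ and $\mu_2$ are integral forms on $V^{(p)}$ and $W_D(j+e)^{(p)}$. Put $\mu_Z=\mu_1(\varphi\,\cdot\,)|_{t=0}$ and $\mu_D=\mu_2|_{t=0}$. The map $\mu\mapsto(\mu_Z,\mu_D)$ identifies $\mathcal M/t\mathcal M$ with the dual of $W_Z(j+e)^{(p)}\oplus W_D(j+e)^{(p)}$.

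\begin{lemma}\label{lemma:collision} With this notation, the following hold.
\begin{enumerate}
\item For $\mu\in\mathcal M$, the form $\mu T_{Z,\delta u^2}$ is integral, and its value at $t=0$ is $\mu_ZT'_{\delta,\varphi}+\mu_DT_{D,\delta b}\pi$.
\item For $\mu\in\mathcal M$ and $\Psi\in W_Z(j+4e)[[t]]$, we have
\[
\mu C_Z(\delta^mu^{p-2}\Psi)\equiv mt^{-1}\mu_DC_D\big(\delta^mb^{m-1}\Psi|_{t=0}\big)\pmod{K[[t]]}.
\]
\item Suppose that $T_{Z,\delta\varphi^2}$ and $T_{D,\delta b}$ are bijective. Then $T_{Z,\delta u^2}$ is bijective over $K((t))$. For a $K$-linear form $\lambda$ on $V$, the form $\mu=\lambda T_{Z,\delta u^2}^{-1}$ lies in $\mathcal M$, and $\mu_D=\lambda_DT_{D,\delta b}^{-1}$ for a form $\lambda_D$ independent of $b$. If $\lambda$ does not vanish on $\ker T'_{\delta,\varphi}$, then $\lambda_D\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
At $t=0$, we have $T_{Z,\delta u^2}=\varphi T'_{\delta,\varphi}$. Modulo $\varphi^p$, the binomial theorem gives
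\[
u^{p-1}\equiv t^mb^m\varphi^{p-1}+O(t^{m+1}),\qquad u^{p-2}\equiv mt^{m-1}b^{m-1}\varphi^{p-1}+O(t^m).
\]
Since $\pi C_Z$ kills multiples of $\varphi^p$, this proves (1) and (2).

In the situation of (3), the map $\mu\mapsto\mu T_{Z,\delta u^2}$ from $\mathcal M$ to $V^\vee[[t]]$ is bijective modulo $t$ by (1), hence bijective. Solving modulo $t$ gives the formula for $\mu_D$, with
\[
\lambda_D\pi=\lambda-\lambda(\varphi\,\cdot\,)\,T_{Z,\delta\varphi^2}^{-1}\,T'_{\delta,\varphi}.\qedhere
\]
\end{proof}

\section{Invertibility for double covers}

In this section, we prove the following statement for all $c\geq0$, by descending induction.
\begin{itemize}
\item[$(\mathrm I_c)$] There is an admissible integer $j(c)$ such that $T_{Z,g}$ is bijective whenever $Z$ is cut out by at least $c$ generic sections of admissible degrees, $j\geq j(c)$, and $g\in S_{2j}$ is a further generic section.
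\end{itemize}
It is essential that $j(c)$ does not depend on the degrees of $Z$.

\begin{defn} A \emph{generic pair} $(Z,\delta)$ consists of a complete intersection $Z$ of admissible degrees and a possibly empty product $\delta$ of sections of even degrees $\geq2e_0$, where the equations of $Z$ and the factors of $\delta$ are jointly generic over $k$. We write $\deg\delta=2j_\delta$.
\end{defn}

Throughout Sections~\ref{sec:hasse} and~\ref{sec:nonvanishing}, we assume $(\mathrm I_c)$. We let $(Z,\delta)$ be a generic pair of codimension at least $c$, and we let $K$ be any algebraically closed field containing its coefficients. Specializing the factors of $\delta$ to squares and applying Lemma~\ref{lemma:filtration}, we see that $T_{Z,\delta g}$ is bijective for generic $g\in S_{2j}$ with $j\geq j(c)$.

\subsection{The Hasse divisor}\label{sec:hasse}

For $q\gg0$ and every hyperplane $\mathfrak h\subset S_{e_0}$, the space $E_q/\mathfrak hE_{q-e_0}$ is the fiber of $\omega_X\otimes L^q$ at the point of projective space defined by $\mathfrak h$. In particular, it is zero if that point is not on $X$. This follows from finite presentations of the graded $\operatorname{Sym}(S_{e_0})$-modules $\bigoplus_{i\geq0} E_{q_0+ie_0}$, where $0\leq q_0<e_0$. We fix $j_1\geq\max(j(c),2e_0)$ such that it holds for all $q\geq j_1$.

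\begin{lemma}\label{lemma:hasse} There is an integer $c_0\geq1$, independent of $(Z,\delta)$ and $K$, with the following property. Suppose that $\dim Z\geq1$. Let $\Phi$ be an irreducible factor over $K$ of the polynomial $g\mapsto\det T_{Z,\delta g}$ on $S_{2j_1}$, and let $g^*$ be a geometric generic point of $\{\Phi=0\}$. Put $\delta^*=\delta g^*$ and $j=j_\delta+j_1$. Then
\begin{enumerate}
\item $T_{Z\cap\varphi_1\cap\dots\cap\varphi_s,\delta^*}$ is bijective for $s\geq1$ and sections $\varphi_i$ of admissible degrees which are generic over $K(g^*)$;
\item $\dim\coker T_{Z,\delta^*}\leq c_0$;
\item $C_Z((\delta^*)^m\,\cdot\,)\colon W_Z(j+pe)\to W_Z(j+e)^{(p)}$ is surjective for $e=ie_0$ with $i\geq2c_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with an observation. Let $\varphi$ be a section of small degree which is generic over a field $K'$. Then a non-constant polynomial on $S_{2j_1}$ over $K'$ cannot divide a non-zero polynomial which is invariant under translation by $\varphi S_{2j_1-\deg\varphi}$. Indeed, it would itself be invariant. It would then be invariant for every value of $\varphi$, and hence under all of $S_{2j_1}$.

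For (1), Lemma~\ref{lemma:filtration}(2) reduces us to the case where the $\varphi_i$ have small degrees. The determinant of $T_{Z\cap\varphi_1\cap\dots\cap\varphi_s,\delta g}$ is a non-zero polynomial in $g$ which depends only on $g$ modulo $\varphi_1$. So $\Phi$ does not divide it.

For (2), let $c_0\geq1$ bound $\dim W_{Z'}(j_1)$ for all complete intersections $Z'$ of small degrees. We must show that $\dim\coker T_{Z,\delta g}\leq c_0$ outside a subset of codimension at least $2$ in the projective space of $g$. By semicontinuity of fiber dimension, it suffices to check this for one specialization of $(Z,\delta)$. We specialize each equation of $Z$ to a product of generic sections of small degrees, and each factor of $\delta$ to the square of such a product. By Lemma~\ref{lemma:filtration}, $T_{Z,\delta g}$ becomes an iterated extension of operators $T_{Z_I,g}$. Here $I$ runs over pairwise distinct sets of at least $c$ of these sections, and $Z_I$ is their intersection. The determinants of these operators are non-zero by $(\mathrm I_c)$, and they are pairwise coprime by the observation. So outside codimension $2$, at most one of them vanishes. This proves (2).

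For (3), we first show that
\begin{equation}\label{eqn:fpure}
(\delta^*)^m\notin\fm_y^{[p]}\quad\text{for every geometric point }y\in Z.
\end{equation}
The scheme $Z$ is smooth, and $\{\delta=0\}$ has normal crossings on it. Suppose that $y$ lies on exactly $a$ branches, given by local coordinates $z_1,\dots,z_a$. If $(\delta g)^m\in\fm_y^{[p]}$, then $g(y)=0$ and $dg(y)$ lies in the span of $dz_1,\dots,dz_a$. These conditions define a linear subspace of codimension $\dim Z-a+1$ in $S_{2j_1}$. This subspace contains some $g$ with $(\delta g)^m\notin\fm_y^{[p]}$: take $g$ with the jet of $z_1$ if $a\geq1$, and with the jet of the square of a coordinate if $a=0$. The points $y$ in question form a set of dimension at most $\dim Z-a$. So the $g$ which fail at some point form a set of codimension at least $2$, and \eqref{eqn:fpure} follows.

We now work over an algebraic closure of $K(g^*)$. Let $N_i$ be the annihilator of the image of the map in (3) for $e=ie_0$. Each $s\in S_{e_0}$ induces a map $N_i\to N_{i-1}$, $\zeta\mapsto\zeta(s\,\cdot\,)$. We claim that this map is injective for a general $s=\varphi$. An element of its kernel is a linear form on $W_D(j+(i-1)e_0)$, where $D=Z\cap\varphi$, which kills $C_D((\delta^*)^mW_D(j+p(i-1)e_0))$. So it kills the image of $T_{D,\delta^*v^2}$ for every $v\in S_{(i-1)e_0}$. For general $v$, this operator is bijective by (1) and Lemma~\ref{lemma:filtration}, which proves the claim.

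Thus $c_0\geq\dim N_0\geq\dim N_1\geq\cdots$. If $N_{2c_0}\neq0$, then three consecutive spaces $N_i,N_{i+1},N_{i+2}$ have the same positive dimension. The endomorphisms $\varphi^{-1}s$ of $N_{i+1}=\varphi N_{i+2}$ then commute, so they have a common eigenvector $\zeta$. This $\zeta$ is killed by a hyperplane of $S_{e_0}$. By the choice of $j_1$, it is evaluation at a point of $X$, which must lie on $Z$. This contradicts \eqref{eqn:fpure}.
\end{proof}

We call an integer $e$ \emph{large} if $e=ie_0$ with $i\geq2c_0$.

\begin{lemma}\label{lemma:span} Suppose that $\dim Z\geq1$. Let $e$ be large, let $\alpha\geq2ec_0+e_0$, and let $\lambda$ be a non-zero $K$-linear form on $W_Z(j_\delta+j_1+\alpha+2e)$. If $g\in S_{2(j_1+\alpha)}$ and $\varphi\in S_e$ are generic over $K$, then $\lambda$ does not vanish on $\ker T'_{\delta g,\varphi}$.
\end{lemma}
\begin{proof}
Suppose otherwise. Then we have an identity of rational functions
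\begin{equation}\label{eqn:row}
\lambda=\mu T'_{\delta g,\varphi},\qquad\text{where }\mu=\lambda(\varphi\,\cdot\,)T_{Z,\delta g\varphi^2}^{-1}.
\end{equation}
By Lemma~\ref{lemma:filtration} and $(\mathrm I_c)$, we may specialize it to $g=g_1a^2$, with $g_1\in S_{2j_1}$ and $a\in S_\alpha$ generic. Put $j=j_\delta+j_1$. On $W_Z(j)^{(p)}$, we have
\[
\mu(a\varphi\,\cdot\,)=\lambda(a\varphi^2\,\cdot\,)T_{Z,\delta g_1}^{-1}.
\]

\emph{Step 1. We take a polar part in $g_1$.} The linear map $w\mapsto\lambda(w\,\cdot\,)T_{Z,\delta g_1}^{-1}$ on $S_{\alpha+2e}$ is non-zero, and it is homogeneous of degree $-m$ in $g_1$. So it has a pole, of order $\nu\geq1$, along some $\Phi$ as in Lemma~\ref{lemma:hasse}. Multiplying by $\Phi^\nu$ and evaluating at $g^*$, we get a non-zero linear map
\[
\zeta\colon S_{\alpha+2e}\to(\coker T_{Z,\delta^*})^\vee
\]
over $K^*=\overline{K(g^*)}$. Let $J\neq0$ be its image.

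The operator $T_{Z\cap a\varphi,\delta^*}$ is bijective by Lemmas~\ref{lemma:hasse}(1) and~\ref{lemma:filtration}(2). Hence Lemma~\ref{lemma:filtration}(1) shows that $\Phi^\nu\mu$ is regular at $g^*$. Let $\mu^*$ be its value. By \eqref{eqn:row}, the form $\gamma_a=\mu^*(a\,\cdot\,)$ on $W_Z(j+e)^{(p)}$ satisfies
\begin{equation}\label{eqn:gamma-a}
\gamma_aT'_{\delta^*,\varphi}=0,\qquad\gamma_a(\varphi\,\cdot\,)=\zeta(a\varphi^2).
\end{equation}

\emph{Step 2. We show that $\zeta(\varphi^2S_\alpha)=J$.} View $J^\vee$ as a space of linear forms on $S_{\alpha+2e}$. Its dimension is at most $c_0$. Let $U_\varphi\subset J^\vee$ be the annihilator of $\varphi^2S_\alpha$, and let $U$ be the span of the $U_\varphi$ over the open set of $\varphi$ where $\dim U_\varphi$ is minimal. For general $\varphi_1,\dots,\varphi_{c_0}$, we have $U=\sum_i U_{\varphi_i}$. So $U$ kills $\varphi_1^2\cdots\varphi_{c_0}^2S_{\alpha+2e-2ec_0}$. Since $p$ is odd, these subspaces span $S_{\alpha+2e}$ as the $\varphi_i$ vary. Thus $U=0$.

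\emph{Step 3. We differentiate in $\varphi$.} Let $\Gamma$ be the $K^*(\varphi)$-space of forms $\gamma$ which kill the image of $T_{Z,\delta^*\varphi^2}$ and satisfy $\gamma(\varphi\,\cdot\,)\in J$. By Lemma~\ref{lemma:hasse}(1), the map $\gamma\mapsto\gamma(\varphi\,\cdot\,)$ is an isomorphism $\Gamma\to J\otimes K^*(\varphi)$. So \eqref{eqn:gamma-a} and Step 2 show that $\Gamma$ kills the image of $T'_{\delta^*,\varphi}$. Since $J$ is defined over $K^*$, Lemma~\ref{lemma:derivative}(1) shows that $\Gamma$ is stable under $K^*$-derivations. Now Lemmas~\ref{lemma:derivative}(2) and~\ref{lemma:hasse}(3) give $\Gamma=0$, a contradiction.
\end{proof}

\subsection{A non-vanishing theorem}\label{sec:nonvanishing}

\begin{thm}\label{thm:nonvanishing} Assume $(\mathrm I_c)$. There is an integer $N\geq j(c)$, independent of $(Z,\delta)$ and $K$, with the following property. Let $j\geq N$, let $\lambda$ be a non-zero $K$-linear form on $W_Z(j_\delta+j)$, and let $\psi\in W_Z(j_\delta+j)$ be non-zero on every irreducible component of $Z$. Then the rational function
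\[
Q(g,G)=\lambda\,T_{Z,\delta g}^{-1}\,C_Z(\delta^mg^{m-1}G\psi)
\]
on $S_{2j}\times S_{2j}$ is non-zero.
\end{thm}
\begin{proof}
We induct on $\dim Z$. If $Z$ is finite, then $Q=\lambda(G\psi/g)$. For some $x\in Z$, this has a pole along the hyperplane $g(x)=0$, because these hyperplanes are pairwise distinct.

Let $\dim Z\geq1$. Choose a large $e$ which is at least the bound for dimension $\dim Z-1$. Suppose that $j=j_1+\alpha+2e$ with $\alpha\geq2ec_0+e_0$, and that $Q=0$. Choose $g'\in S_{2(j_1+\alpha)}$, $\varphi\in S_e$, and $b\in S_{2e}$ generic over $K$, and put $u=\varphi^2-tb$. We use Section~\ref{sec:collision} with $\delta g'$ in place of $\delta$. By Lemma~\ref{lemma:collision}(3), we may substitute $g=g'u^2$ and $G=g'uG'$, for $G'\in S_{2e}$. This gives
\[
\mu C_Z\big((\delta g')^mu^{p-2}G'\psi\big)=0,\qquad\text{where }\mu=\lambda T_{Z,\delta g'u^2}^{-1}.
\]
By Lemma~\ref{lemma:collision}(2) and (3), it follows that
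\[
\lambda_D\,T_{D,\delta g'b}^{-1}\,C_D\big((\delta g')^mb^{m-1}G'\psi|_D\big)=0.
\]
Here $\lambda_D$ does not depend on $b$, and it is non-zero by Lemma~\ref{lemma:span}. Since $\varphi$ is generic, $\psi|_D$ is non-zero on every component of $D$. This contradicts the induction hypothesis for the generic pair $(D,\delta g')$ over $\overline{K(g',\varphi)}$.
\end{proof}

\subsection{The induction}

\begin{thm}\label{thm:double} The statement $(\mathrm I_0)$ holds.
\end{thm}
\begin{proof}
The statement $(\mathrm I_n)$ is clear, as $Z$ is then finite and reduced. Let $c<n$ and assume $(\mathrm I_{c+1})$. By Lemma~\ref{lemma:filtration}(2), it suffices to treat generic $Z$ of codimension $c$ and small degrees. There are finitely many such multidegrees, so we fix $Z$.

Let $\kappa(j)$ be the corank of $T_{Z,g}$ for generic $g\in S_{2j}$. Lemma~\ref{lemma:filtration}(1) gives $\kappa(j+e)\leq\kappa(j)$ for $j\geq j(c+1)$ and $e\geq e_0$. Choose $j\geq j(c+1)$ with $\kappa(j)$ minimal. It suffices to show that $\kappa(j)=0$, so suppose that $\kappa(j)>0$.

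Let $\delta\in S_{2j}$ be generic, and let $0\neq\eta\in\ker T_{Z,\delta}$. As $\{\delta=0\}$ is smooth, $C_Z(\delta^m\,\cdot\,)$ is a surjective map of sheaves. By Serre vanishing, we can choose $e$ so that it maps $W_Z(j+pe)$ onto $W_Z(j+e)^{(p)}$. We also require $e\geq N$, where $N$ is given by Theorem~\ref{thm:nonvanishing} for $(\mathrm I_{c+1})$.

Let $\varphi\in S_e$ be generic, and let $\Gamma$ be the annihilator of the image of $T_{Z,\delta\varphi^2}$. Then $\dim\Gamma=\kappa(j)$. If $\Gamma$ killed the image of $T'_{\delta,\varphi}$, then Lemma~\ref{lemma:derivative} would give $\Gamma=0$. So there is $\gamma\in\Gamma$ with $\gamma T'_{\delta,\varphi}=\lambda_D\pi$ for some $\lambda_D\neq0$.

Let $b\in S_{2e}$ be generic and $u=\varphi^2-tb$. Consider the map $\mathcal M\to V^\vee[[t]]$, $\mu\mapsto\mu T_{Z,\delta u^2}$. By Lemma~\ref{lemma:collision}(1), the kernel of its reduction modulo $t$ is isomorphic to $\Gamma$. Its own kernel has rank at least $\kappa(j+2e)=\kappa(j)$. So the map has constant rank, and there is $\mu\in\mathcal M$ with
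\[
\mu T_{Z,\delta u^2}=0,\qquad\mu_D=-\lambda_DT_{D,\delta b}^{-1}.
\]
Moreover, $T_{Z,g}$ attains its maximal rank at $g=\delta u^2$. At such a point, every first derivative of a matrix sends its kernel into its image. We apply this to the kernel vector $u\eta$ and the direction $\delta G\psi_0$, where $G\in S_{2e}$ is arbitrary and $0\neq\psi_0\in S_{2e}$ is defined over $k$. We obtain $\mu C_Z(\delta^mu^{p-2}G\psi_0\eta)=0$. By Lemma~\ref{lemma:collision}(2),
\[
\lambda_D\,T_{D,\delta b}^{-1}\,C_D\big(\delta^mb^{m-1}G\,(\psi_0\eta)|_D\big)=0.
\]
Since $Z$ is irreducible and $\varphi$ is generic, this contradicts Theorem~\ref{thm:nonvanishing} for $(D,\delta)$.
\end{proof}

This proves Theorem~\ref{thm:intro-double} with $j_0=j(0)$. From now on, we use Lemma~\ref{lemma:span} and Theorem~\ref{thm:nonvanishing} with $c=0$.

\section{The defect of a general hypersurface section}

In this section, we prove Theorem~\ref{thm:main}. For $0\neq h\in S_d$, we put $H=\{h=0\}$ and consider the operator $T_h=C(h^{p-1}\,\cdot\,)$ on $E_d$. It preserves $hE_0$, and it induces $C_H$ on
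\[
E_d/hE_0=\ker\big(\rH^0(H,\omega_H)\to\rH^1(X,\omega_X)\big).
\]
By Serre duality, the defect of $H$ is the dimension of the nilpotent part of $E_d/hE_0$.

\subsection{Forms coming from $X$}

An $(n-1)$-form $\theta$ on $X$ restricts to the section $\theta|_H=dh\wedge\theta$ of $\omega_H$.

\begin{lemma}\label{lemma:forms} Fix an integer $i$. For $d\gg0$ and general $h\in S_d$:
\begin{enumerate}
\item the map $\rH^0(X,\Omega_X^{n-1}\otimes L^i)\to\rH^0(H,\omega_H\otimes L^i)$ is injective;
\item if $\theta,\theta'\in\rH^0(X,\Omega_X^{n-1})$, then $C_H(\theta|_H)=\theta'|_H$ if and only if $d\theta=0$ and $C\theta=\theta'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U(h)$ be the kernel in (1), or the space of pairs $(\theta,\theta')$ with $C_H(\theta|_H)=\theta'|_H$ in (2). It contains the asserted space $U_0$, and its dimension is upper semicontinuous in $h$. Moreover, $U(hh')\subset U(h)$ if $h$ and $h'$ have no common component. By specializing $h$ to $h_1\cdots h_sh'$, with $h_1,\dots,h_s\in S_{e_0}$ general, we reduce to showing that $\bigcap_{0\neq h\in S_{e_0}}U(h)=U_0$.

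For (1), this holds because $dh$ can take any value at a point where $h$ vanishes. For (2), let $(\theta,\theta')$ lie in the intersection. Fix $x\in X$ and trivialize $L$ near $x$. For all $h\in S_{e_0}$ vanishing at $x$, we have
\[
C(h^{p-1}dh\wedge\theta)(x)=(dh\wedge\theta')^{(p)}(x).
\]
We differentiate with respect to $h$, in a direction $w$ with $w(x)=0$. The right side has derivative zero, so
\[
0=C\big(d(h^{p-1}w)\wedge\theta\big)(x)=-C(h^{p-1}w\,d\theta)(x).
\]
Take $h\equiv z_1$ and $w\equiv(z_2\cdots z_n)^{p-1}$ modulo $\fm_x^{[p]}$, for local coordinates $z_1,\dots,z_n$. This gives $d\theta(x)=0$. So $\theta$ is closed. Then $C\theta-\theta'$ restricts to zero on every member of $|L^{e_0}|$, and hence it vanishes.
\end{proof}

The image of $\theta|_H$ in $\rH^1(X,\omega_X)$ is $\pm c_1(L^d)\cup\theta$, as one sees from the local lifts $d\log h\wedge\theta$. So, for $d\gg0$ and general $h$, restriction embeds the space
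\begin{equation}\label{eqn:constant}
\ker\big(c_1(L^d)\cup-\colon\Theta_X\to\rH^1(X,\omega_X)\big)
\end{equation}
into the nilpotent part of $E_d/hE_0$.

\subsection{Doubling the degree}

Let $h\in S_d$ be generic, let $K=\overline{k(h)}$, and put $\kappa_i(d)=\dim\ker T_h^i$. We call $d$ \emph{stable} if $\kappa_i(2d)=\kappa_i(d)$ for all $i\geq1$.

Fix $\eta\in E_d$. Let $j\leq d$ be admissible, let $\delta\in S_{2j}$ be such that $T_{H,\delta}$ is bijective, and let $u\in S_{d-j}$. We define
\begin{equation}\label{eqn:beta}
\beta_\delta(u)=-T_{H,\delta}^{-1}\big(C(h^{p-2}\delta^{m+1}u\eta)|_H\big)\in W_H(j).
\end{equation}
This is linear in $u$. Whenever both sides are defined, we have
\begin{equation}\label{eqn:beta-square}
\beta_{\delta a^2}(u)=a\beta_\delta(au).
\end{equation}

\begin{lemma}\label{lemma:doubling} Let $d\geq j_0$.
\begin{enumerate}
\item We have $\kappa_i(2d)\leq\kappa_i(d)$ for all $i$.
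\item Suppose that $d$ is stable and that $\eta\neq0$ is killed by a power of $T_h$. Then there is a non-zero $K$-linear form $\lambda$ on $W_H(d)$ such that the rational function $g\mapsto\lambda(\beta_g(1))$ on $S_{2d}$ is linear.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $g\in S_{2d}\otimes K$ with $T_{H,g}$ bijective. By Theorem~\ref{thm:double}, a general $g$ has this property. Over $R=K[[\tau]]$, put $f=h^2-\tau^2g$, so that
\begin{equation}\label{eqn:expansion}
T_f(A)=\sum_{i=0}^{p-1}\tau^{2i}\,C\big(h^{2(p-1-i)}g^iA\big).
\end{equation}
Choose a complement $E'\simeq W_H(d)$ to $hE_d$ in $E_{2d}$, and consider the lattices
\[
\mathcal E=R\,hE_d\oplus\tau RE',\qquad\mathcal E^{(p)}=R\,(hE_d)^{(p)}\oplus\tau^pRE'^{(p)}.
\]
The terms of \eqref{eqn:expansion} with $i<m$ are divisible by $h$. So is the term with $i=m$ if $A$ is divisible by $h$. Hence $T_f$ maps $\mathcal E$ to $\mathcal E^{(p)}$, and its reduction modulo $\tau$ is $T_h\oplus T_{H,g}$. Let $\mathcal N_i\subset\mathcal E$ be the kernel of the $i$-th iterate of $T_f$. Semicontinuity gives
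\[
\kappa_i(2d)\leq\operatorname{rk}\mathcal N_i\leq\kappa_i(d),
\]
which proves (1). If $d$ is stable, then $\mathcal N_i$ is a direct summand with reduction $\ker T_h^i\oplus0$.

For (2), let $\ell\geq1$ be the order of nilpotence of $T_h$ on its nilpotent part, and put $N'=\ker T_h^{\ell-1}$. Let $\Gamma$ be the annihilator of $T_h(E_d)+N'^{(p)}$. It is defined over $k(h)$, and it is non-zero because $T_h^{\ell-1}$ and $T_h^{\ell}$ have different ranks. Suppose that $\Gamma$ kills $C(h^{p-2}E_{2d})$. Since $N'^{(p)}$ is stable under derivations, Lemma~\ref{lemma:derivative}(1) shows that $\Gamma$ is too. Then $\Gamma$ kills $C(E_{pd})=E_d^{(p)}$ by Lemma~\ref{lemma:derivative}(2), which is absurd. So for some $\gamma\in\Gamma$, the form $\lambda=\gamma C(h^{p-2}\,\cdot\,)$ on $E_{2d}/hE_d=W_H(d)$ is non-zero.

Lift $\eta$ to an element $A=h\eta(\tau)+\tau^2B(\tau)$ of $\mathcal N_\ell$, with $\eta(0)=\eta$ and $B(\tau)\in RE'$. Then
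\[
T_f(A)\in\mathcal N_{\ell-1}^{(p)}\subset R\,(hN')^{(p)}+\tau^p\mathcal E^{(p)}.
\]
In particular, $T_f(A)|_H$ is divisible by $\tau^{2p}$. Its coefficient of $\tau^{p+1}$ is $T_{H,g}B(0)+C(h^{p-2}g^{m+1}\eta)|_H$, so $B(0)=\beta_g(1)$. On the other hand,
\[
T_f(A)\equiv h\Big(T_h\eta(\tau)+\tau^2C\big(h^{p-2}B(0)+h^{p-3}g\eta\big)\Big)\pmod{\tau^3}.
\]
As $p\geq3$, the expression in parentheses lies in $RN'^{(p)}$ modulo $\tau^3$. Applying $\gamma$, we find $\lambda(\beta_g(1))=-\gamma C(h^{p-3}g\eta)$, which is linear in $g$.
\end{proof}

\begin{thm}\label{thm:extension} Let $d\gg0$ be stable, and let $\eta\in E_d\otimes K$ be killed by a power of $T_h$. Then $\eta|_H=\theta|_H$ for some $\theta\in\rH^0(X,\Omega_X^{n-1})\otimes K$.
\end{thm}
\begin{proof}
We may assume that $\eta\neq0$. Let $\lambda$ be as in Lemma~\ref{lemma:doubling}(2). Fix a large $e\geq N$, independent of $d$, and put $j=d-2e$.

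\emph{Step 1. We show that $\beta_\delta(\varphi^2)$ vanishes on $D=H\cap\varphi$, for $\delta\in S_{2j}$ and $\varphi\in S_e$ generic over $K$.} We differentiate \eqref{eqn:beta} with respect to $g\in S_{2d}$ in a direction $G$. Lemma~\ref{lemma:doubling}(2) then shows that
\[
\lambda T_{H,g}^{-1}\Big(m\,C_H\big(g^{m-1}G\beta_g(1)\big)+(m+1)\,C(h^{p-2}g^mG\eta)|_H\Big)
\]
is independent of $g$. Let $b\in S_{2e}$ be generic and $u=\varphi^2-tb$. Substitute $g=\delta u^2$ and $G=\delta G'$, with $G'\in S_{4e}$. By Lemma~\ref{lemma:collision}(3), the form $\mu=\lambda T_{H,\delta u^2}^{-1}$ lies in $\mathcal M$. Using \eqref{eqn:beta-square}, we see that
\[
m\,\mu C_H\big(\delta^mu^{p-2}G'\beta_\delta(u)\big)+(m+1)\,\mu\big(C(h^{p-2}\delta^{m+1}u^{p-1}G'\eta)|_H\big)
\]
is integral. The second term is integral because $u^{p-1}\in(\varphi^p,t^m)$. Hence so is the first, and Lemma~\ref{lemma:collision}(2) gives
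\[
\lambda_D\,T_{D,\delta b}^{-1}\,C_D\big(\delta^mb^{m-1}G'\beta_\delta(\varphi^2)\big)=0.
\]
Since $d\gg0$, Lemma~\ref{lemma:span} for the pair $(H,1)$ shows that $\lambda_D\neq0$. We let $G'$ range over $\psi_0S_{2e}$, for a fixed non-zero $\psi_0\in S_{2e}$ over $k$, and apply Theorem~\ref{thm:nonvanishing} to $(D,\delta)$. We conclude that $\beta_\delta(\varphi^2)$ vanishes on a geometric component of $D$. Now $D$ is integral over $K(\delta,\varphi)$, being the generic member of a base point free linear system on an integral scheme. So $\beta_\delta(\varphi^2)$ vanishes on $D$.

\emph{Step 2. We construct a differential operator.} By specialization, $\beta_\delta(\varphi^2)(x)=0$ whenever $x\in H$, $\varphi(x)=0$, and $T_{H,\delta}$ is bijective. Take $\delta=\delta_0a^2$, with $\delta_0\in S_{2j_0}$ and $a\in S_{j-j_0}$ general. This is allowed by Theorem~\ref{thm:double} and Lemma~\ref{lemma:filtration}. By \eqref{eqn:beta-square} and linearity in $a$, we get
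\[
\beta_{\delta_0}(a\varphi^2)(x)=0\quad\text{for all }a\text{ and all }\varphi\text{ with }\varphi(x)=0.
\]
As $p$ is odd, these $\varphi^2$ generate the sheaf $\fm_{X,x}^2\otimes L^{2e}$. By Serre vanishing, the products $a\varphi^2$ span $\rH^0(X,\fm_{X,x}^2\otimes L^{d-j_0})$ for $d\gg0$, uniformly in $x$. Therefore $\beta_{\delta_0}$ factors through the restriction to $H$ of the bundle of first jets of $L^{d-j_0}$ on $X$. In other words, it is induced by a differential operator $P\colon L^{d-j_0}\to\omega_H\otimes L^{j_0}$ of order at most $1$. The symbol of $P$ is a section $\xi$ of $(\Omega_X^{n-1}\otimes L^{2j_0})\otimes\cO_H$ such that $P(sv)=sP(v)+v\,ds\wedge\xi$ for local functions $s$.

By \eqref{eqn:beta}, every global section $v$ of $L^{d-j_0}$ satisfies
\[
C_H(\delta_0^mP(v))+C(h^{p-2}\delta_0^{m+1}v\eta)|_H=0.
\]
The value of the left side at a point depends only on the jet of $v$ of order $np$. So the identity also holds for local sections. Taking $v=hv'$, we find that $C_H\big(\delta_0^m(dh\wedge\xi+\delta_0\eta)v'\big)=0$ for all local $v'$. Hence
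\[
dh\wedge\xi=-\delta_0\eta\quad\text{on }H.
\]

\emph{Step 3. We divide by $\delta_0$.} Since $n\geq2$, we have $\rH^1(X,\Omega_X^{n-1}\otimes L^{2j_0-d})=0$ for $d\gg0$. So $\xi$ extends to $X$. Let $\xi'$ be obtained in the same way from a second general section $\delta_0'$. Then $\delta_0'\xi-\delta_0\xi'$ restricts to zero in $\omega_H\otimes L^{4j_0}$, so it vanishes by Lemma~\ref{lemma:forms}(1). Thus $\theta=-\xi/\delta_0=-\xi'/\delta_0'$ is regular outside codimension $2$, hence everywhere. It satisfies $\theta|_H=\eta|_H$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from the embedding of \eqref{eqn:constant} into the nilpotent part of $E_d/hE_0$.

For (2), note that $r(X,L^{2d})=r(X,L^d)$, so we may assume that $d\geq j_0$. Let $\nu_X(d)=\max_i\kappa_i(d)$ be the generic dimension of the nilpotent part of $E_d$. By Lemma~\ref{lemma:doubling}(1), each sequence $s\mapsto\kappa_i(2^sd)$ is non-increasing. These sequences coincide for $i\geq\nu_X(d)$. Hence $2^sd$ is stable for all $s\gg0$, and it suffices to treat a stable $d\gg0$.

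Let $h\in S_d$ be generic. The nilpotent part of $E_d$ maps onto that of $E_d/hE_0$. By Theorem~\ref{thm:extension}, every element of the latter is of the form $\theta|_H$. The same is true of its images under the powers of $C_H$, so Lemma~\ref{lemma:forms} shows that $\theta\in\Theta_X$. Thus the nilpotent part of $E_d/hE_0$ is exactly \eqref{eqn:constant}.

For (3), we show by induction on $n\geq1$ that $\nu_X(d)=O((\log d)^{n-1})$. This suffices, as $\df(X,L^d)\leq\nu_X(d)$. If $n=1$ and $H$ is reduced, then $C_H$ is bijective, so $\nu_X(d)$ is at most the genus for $d\gg0$. Let $n\geq2$, and fix smooth connected divisors $D_e\in|L^e|$ for $e\in\{e_0,e_0+1\}$. For $d\gg0$, a general element of $S_{2d}$ restricts to a general section on $D_e$. So Lemma~\ref{lemma:filtration}(1), semicontinuity, and Lemma~\ref{lemma:doubling}(1) give
\[
\nu_X(2d+e)\leq\nu_X(2d)+\nu_{D_e}(2d)\leq\nu_X(d)+O\big((\log d)^{n-2}\big).
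\]
Every sufficiently big integer has the form $2d+e$, and the claim follows by iterating this inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first assertion is Theorem~\ref{thm:main}(2). We have $\rH^0(X,\Omega_X^{n-1})=0$ for complete intersections of dimension $n\geq2$ by \cite{De}, and for K3 surfaces by \cite{RS}. If $X$ is an abelian variety, then a trivialization of $\omega_X$ identifies
\[
c_1(L)\cup-\colon\rH^0(X,\Omega_X^{n-1})\to\rH^1(X,\omega_X)
\]
with the differential $\rH^0(X,T_X)\to\rH^1(X,\cO_X)$ of the polarization, up to sign. This map is injective when the polarization is separable.
\end{proof}

The last example shows that the term $r(X,L^d)$ cannot be dropped.

\begin{example}\label{ex:abelian} Let $X$ be an abelian variety of dimension $n\geq2$ and $p$-rank $\sigma<n$, and let $L$ be the $p$-th power of an ample line bundle. Then for all $d\gg0$, every member of $|L^d|$ has defect at least
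\[
n-\binom{\sigma}{n-1}>0.
\]
Equality holds for a general member of $|L^{2^s}|$ when $s\gg0$.
\end{example}
\begin{proof}
We have $c_1(L)=0$ in $\rH^1(X,\Omega^1_X)$, so $r(X,L^d)=\dim\Theta_X$. All global forms on $X$ are closed. The Cartier operator has stable rank $\sigma$ on $\rH^0(X,\Omega^1_X)$, and hence stable rank $\binom{\sigma}{n-1}$ on the $n$-dimensional space $\bigwedge^{n-1}\rH^0(X,\Omega^1_X)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{AS}
\bibitem[AS]{AS} A.~Adolphson and S.~Sperber, \emph{A generalization of the Hasse--Witt matrix of a hypersurface}, arXiv:1701.04509.
\bibitem[De]{De} P.~Deligne, \emph{Cohomologie des intersections compl\`etes}, SGA 7 II, Exp.~XI, Lecture Notes in Math. 340, Springer, 1973.
\bibitem[Il]{Il} L.~Illusie, \emph{Ordinarit\'e des intersections compl\`etes g\'en\'erales}, The Grothendieck Festschrift, Vol.~II, Progr. Math. 87, Birkh\"auser, 1990.
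\bibitem[Ka]{Ka} N.~Katz, \emph{Le niveau de la cohomologie des intersections compl\`etes}, SGA 7 II, Exp.~XXI, Lecture Notes in Math. 340, Springer, 1973.
\bibitem[Ko]{Ko} N.~Koblitz, \emph{$p$-adic variation of the zeta-function over families of varieties defined over finite fields}, Compositio Math. 31 (1975), 119--218.
\bibitem[Mi]{Mi} L.~Miller, \emph{The Hasse--Witt-matrix of special projective varieties}, Pacific J. Math. 43 (1972), no.~2.
\bibitem[RS]{RS} A.~N.~Rudakov and I.~R.~Shafarevich, \emph{Inseparable morphisms of algebraic surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. 40 (1976), 1269--1307.
\end{thebibliography}

\end{document}
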